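\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\one}{{\bf 1}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\LARGE Closed curves in ${\mathbb R}^3$ and real double points of the
Bloch variety: a proof of the Grinevich--Schmidt theorem by one
determinant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A periodic potential of the self-focusing Nonlinear Schr\"odinger
Equation and a real value of the spectral parameter generate a curve in
${\mathbb R}^3$. Grinevich and Schmidt proved that this curve is closed
exactly when the chosen value is a double point of the Bloch variety at
which the quasimomentum differential vanishes.

We give a short self-contained proof. The main step is to take the
determinant of the variation of constants formula. On one side this
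gives the equation of the Bloch variety, and on the other, in the
limit, the squared distance between the ends of the curve.
\end{abstract}

\section{Introduction}

This article concerns closed solutions of the Filament Equation
\[
\frac{\partial\vec\gamma}{\partial t}=k\,\vec b,
\]
a model of a thin vortex which goes back to L.~S.~Da~Rios \cite{DR}.
Here $\vec\gamma$ is a curve parameterized by arc length, with
curvature $k$, torsion $\kappa$ and binormal $\vec b$. H.~Hasimoto
\cite{Has} observed that the substitution $q=k\exp(i\int\kappa)$ leads
to the self-focusing Nonlinear Schr\"odinger Equation (NLS). Periodic
NLS potentials are studied by means of a Riemann surface, the Bloch
variety. They need not come from closed curves, and in 1997
P.~G.~Grinevich and M.~U.~Schmidt \cite[Theorem~1]{GS} showed how to
recognize closedness from the Bloch variety.

We know three ways to their criterion.
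\begin{enumerate}
\item In \cite{GS} the frame of the curve is built from Bloch
functions. The integral of the tangent vector is then evaluated entry
by entry, using two limits of a Wronskian identity. This requires the
removability of real double points, which is quoted from \cite{Sch}.
\item For finite-gap potentials A.~Calini and T.~Ivey \cite{CI} read
the criterion off explicit $\theta$-function formulas.
\item The shortest way passes through the monodromy matrix $T(\lambda)$
and has three stages. The formula of A.~Sym \cite{Sym} and
K.~Pohlmeyer \cite{Poh} expresses the curve by the $\lambda$-derivative
of the frame. Shifting this formula by a period turns closedness into
the matrix conditions $T=\pm\one$, $dT/d\lambda=0$ (see S.~Klein and
M.~Kilian \cite[Sections~2 and~6]{KK}). A further argument, based on
unitarity, converts these into scalar conditions. Arguments of this
kind are known from the theory of constant mean curvature surfaces, see
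J.~Dorfmeister and G.~Haak \cite{DH} and N.~Schmitt
\cite[Section~1.2]{Smt}.
\end{enumerate}

We show that the three stages of the last approach can be replaced by a
single identity, formula (\ref{det}) below. It rests on the two
meanings of a $2\times2$ determinant: $\det(T-w\one)$ defines the Bloch
variety, and on $su(2)={\mathbb R}^3$ the determinant is the squared
length. Both directions of the criterion follow from this identity at
once. The argument uses no Bloch functions, does not differentiate the
frame or the monodromy matrix in $\lambda$, and does not depend on
removability.

Our contribution is this shortcut; the ingredients are classical. The
variation of constants formula (\ref{variation}) is the Sym--Pohlmeyer
formula with a difference quotient in place of the derivative. The
tangent vector is treated much as in \cite{GS}, and the distance
formula (\ref{distance}) is implicit in the calculation made there. The
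absence of real branch points is well known (see for example
\cite{Gri}).

Sections~\ref{sec:curve} and~\ref{sec:spectral} contain the definitions
and proofs of the facts about the Bloch variety that enter the
statement. The theorem is proved in Section~\ref{sec:closed}. None of
the works cited above is used in the proofs.

\section{The curve generated by a periodic potential}
\label{sec:curve}

We identify ${\mathbb R}^3$ with the space $su(2)$ of traceless
skew-hermitian $2\times2$ matrices, so that
\begin{equation}
A=\begin{bmatrix} ia & -\bar b\\ b & -ia\end{bmatrix},\qquad
|A|^2=a^2+|b|^2=\det A .
\label{length}
\end{equation}
The unit matrix is denoted by $\one$.

Let $q(x)$ be a continuous complex-valued function of period $2\pi$.
The {\bf auxiliary linear problem} of NLS is
\begin{equation}
\frac{dF}{dx}=U(x,\lambda)F,\qquad
U(x,\lambda)=-\frac{\lambda}{2}\,I+
\frac i2\begin{bmatrix}0&q(x)\\ \bar q(x)&0\end{bmatrix},\qquad
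I=\begin{bmatrix}i&0\\0&-i\end{bmatrix}.
\label{linear}
\end{equation}
Let $\Phi(x,\lambda)$ be its matrix solution with
$\Phi(0,\lambda)=\one$. It is continuous in $(x,\lambda)$ and entire in
$\lambda$. Since $\tr U=0$, we have $\det\Phi=1$. For real $\lambda$
the matrix $U$ is skew-hermitian, so $\Phi$ is unitary.

Fix $\Lambda_0\in{\mathbb R}$, and let $\Omega(x)$ be a matrix solution
of (\ref{linear}) at $\lambda=\Lambda_0$ with $\Omega(0)$ unitary. As
in \cite{GS}, the {\bf curve generated by} $(q,\Lambda_0)$ and its unit
tangent vector are
\begin{equation}
\hat\Gamma(x)=\hat\Gamma(0)+\int_0^x\hat E_1(y)\,dy,\qquad
\hat E_1(x)=\Omega^{-1}(x)\,I\,\Omega(x).
\label{curve}
\end{equation}
A change of $\Omega(0)$ conjugates $\hat E_1$ by a constant unitary
matrix, and so only rotates the curve. We therefore take
$\Omega(x)=\Phi(x,\Lambda_0)$. By (\ref{linear}),
\begin{equation}
\frac{d\hat E_1}{dx}=\Omega^{-1}[I,U]\,\Omega=
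\Omega^{-1}\begin{bmatrix}0&-q\\ \bar q&0\end{bmatrix}\Omega .
\label{acceleration}
\end{equation}
In particular the curvature is $|q|$.

\section{Spectral theory of the auxiliary linear problem}
\label{sec:spectral}

\subsection{Monodromy matrix and Bloch variety}

The {\bf monodromy matrix} is $T(\lambda)=\Phi(2\pi,\lambda)$. Since
$q$ is periodic,
\begin{equation}
\Phi(x+2\pi,\lambda)=\Phi(x,\lambda)\,T(\lambda).
\label{shift}
\end{equation}
With $\Delta=\tr T$, the eigenvalues of $T$ are
\begin{equation}
w^{(1)},\,w^{(2)}=\tfrac12\left(\Delta\pm\sqrt{\Delta^2-4}\right),
\qquad w^{(1)}w^{(2)}=1 .
\label{eigenvalues}
\end{equation}
The {\bf Bloch variety} $Y$ is the two-sheeted covering of the
$\lambda$-plane on which they form a single function $w$. The
{\bf quasimomentum differential} is $dp=dw/(2\pi i\,w)$.

A point $\lambda$ is {\bf irregular} if $w^{(1)}=w^{(2)}$ there, that
is, if $\Delta^2=4$. It is a {\bf branch point} if a small circuit
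around it exchanges the eigenvalues, and a {\bf double point}
otherwise. Near a double point $w^{(1)}$ and $w^{(2)}$ are holomorphic.
Each of the two sheets contains one pre-image $\mu_1$, $\mu_2$ of the
point and has $\lambda$ as a local coordinate. By (\ref{eigenvalues}),
\begin{equation}
\frac{dp}{d\lambda}(\mu_2)=-\frac{dp}{d\lambda}(\mu_1).
\label{opposite}
\end{equation}

\begin{remark}
These definitions presuppose that the irregular points are isolated,
i.e.\ that $\Delta^2\not\equiv4$. To check this, take $\lambda=it$ with
$t>\max|q|$. Every non-zero vector solution $(f_1,f_2)$ of
(\ref{linear}) satisfies
\[
\frac{d}{dx}\left(|f_1|^2-|f_2|^2\right)\ge
(t-|q|)\left(|f_1|^2+|f_2|^2\right)>0 .
\]
It is therefore neither periodic nor antiperiodic, and $\pm1$ are not
eigenvalues of $T(it)$.
\end{remark}

Near a double point $\lambda_0$ each $w^{(j)}$ has a holomorphic
nowhere vanishing eigenvector $v^{(j)}(\lambda)$. (For $v^{(1)}$, take
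a column of $T-w^{(2)}\one$ which is not identically zero, and divide
it by the highest possible power of $\lambda-\lambda_0$.) Up to
normalization, $\Phi v^{(1)}$ and $\Phi v^{(2)}$ are the Bloch
functions. The double point is {\bf removable} if they remain distinct
at $\lambda_0$, that is, if $v^{(1)}(\lambda_0)$ and
$v^{(2)}(\lambda_0)$ are not proportional.

\subsection{Real points of the spectral plane}

\begin{lemma}
\label{lemma:real}
Let $\Lambda_0$ be real. Then:
\begin{enumerate}
\item $\Lambda_0$ is a double point if and only if
$T(\Lambda_0)=\pm\one$.
\item If $\Lambda_0$ is a double point, it is removable.
\end{enumerate}
\end{lemma}

Proof of Lemma~\ref{lemma:real}. For real $\lambda$ the matrix $T$
lies in $SU(2)$, so it is diagonalizable with eigenvalues
$e^{\pm i\theta}$. Hence $\Lambda_0$ is irregular exactly when
$T(\Lambda_0)=\pm\one$. Moreover $\Delta^2-4=-4\sin^2\theta$ does not
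change sign on the real line. Its real zeroes thus have even order, and
the square root in (\ref{eigenvalues}) does not branch at them. This
proves part~1.

For real $\lambda\ne\Lambda_0$ near $\Lambda_0$, the vectors $v^{(1)}$
and $v^{(2)}$ belong to different eigenvalues of a unitary matrix, so
they are orthogonal. By continuity they are orthogonal at $\Lambda_0$.
This proves part~2. $\Box$

\medskip

The argument for part~2 is the familiar one from the perturbation
theory of normal matrices (compare \cite[Chapter~II]{Kato}). We include
it because removability is mentioned in the theorem of \cite{GS}. The
two equivalences below use only part~1.

\section{Bloch varieties generating closed curves}
\label{sec:closed}

In \cite{GS} the potential is smooth and has no zeroes. The proof given
here needs slightly less.

\begin{theorem}[Grinevich--Schmidt]
\label{main}
Let $q\not\equiv0$ be a continuous complex-valued function of period
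$2\pi$, let $\Lambda_0\in{\mathbb R}$, and define $\hat E_1$ and
$\hat\Gamma$ by (\ref{curve}). Then:
\begin{enumerate}
\item $\hat E_1$ has period $2\pi$ if and only if $\Lambda_0$ is a
double point of $Y$. Such a double point is removable.
\item $\hat\Gamma$ has period $2\pi$ if and only if $\Lambda_0$ is a
double point of $Y$ and $dp$ vanishes at both its pre-images $\mu_1$,
$\mu_2$.
\end{enumerate}
More precisely, if $\Lambda_0$ is a double point, then for all $x$
\begin{equation}
\left|\hat\Gamma(x+2\pi)-\hat\Gamma(x)\right|=
4\pi\left|\frac{dp}{d\lambda}(\mu_j)\right|,\qquad j=1,2 .
\label{distance}
\end{equation}
\end{theorem}

Proof of Theorem~\ref{main}. {\it Part 1.} Put $T_0=T(\Lambda_0)$. By
(\ref{shift}),
\[
\hat E_1(x+2\pi)=T_0^{-1}\hat E_1(x)\,T_0 ,
\]
so $\hat E_1$ is periodic if $T_0=\pm\one$. Conversely, if $\hat E_1$
is periodic, then $T_0$ commutes with $\hat E_1(x)$ for all $x$, and
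hence with its derivative. Choose $x$ with $q(x)\ne0$. The matrix
$\Omega(x)T_0\Omega^{-1}(x)$ commutes with $I$, so it is diagonal. It
also commutes with the off-diagonal matrix in (\ref{acceleration}), so
it is scalar. As $\det T_0=1$, we get $T_0=\pm\one$. Part~1 now follows
from Lemma~\ref{lemma:real}.

{\it Part 2.} If $\hat\Gamma$ is periodic, so is its derivative
$\hat E_1$. By part~1 it is therefore enough to prove (\ref{distance}).
Let $\Lambda_0$ be a double point, so that $T_0=\varepsilon\one$ with
$\varepsilon=\pm1$. By (\ref{linear}),
\[
\frac{d}{dx}\left(\Omega^{-1}(x)\,\Phi(x,\lambda)\right)=
-\frac{\lambda-\Lambda_0}{2}\;\Omega^{-1}(x)\,I\,\Phi(x,\lambda).
\]
Integration from $0$ to $2\pi$ gives
\begin{equation}
\varepsilon T(\lambda)-\one=-\frac{\lambda-\Lambda_0}{2}\,D(\lambda),
\qquad
D(\lambda)=\int_0^{2\pi}\Omega^{-1}(x)\,I\,\Phi(x,\lambda)\,dx .
\label{variation}
\end{equation}
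Take the determinant of both sides:
\begin{equation}
\frac{w^{(1)}(\lambda)-\varepsilon}{\lambda-\Lambda_0}\cdot
\frac{w^{(2)}(\lambda)-\varepsilon}{\lambda-\Lambda_0}
=\frac14\det D(\lambda).
\label{det}
\end{equation}
Now let $\lambda\to\Lambda_0$. The two quotients tend to
$2\pi i\varepsilon\,\frac{dp}{d\lambda}(\mu_j)$, $j=1,2$. The matrix
$D(\lambda)$ tends to $\int_0^{2\pi}\hat E_1\,dx$, which equals
$\hat\Gamma(x+2\pi)-\hat\Gamma(x)$ for every $x$ because $\hat E_1$ is
periodic. By (\ref{opposite}) and (\ref{length}) the limit of
(\ref{det}) is
\[
4\pi^2\left(\frac{dp}{d\lambda}(\mu_j)\right)^2=
\frac14\left|\hat\Gamma(x+2\pi)-\hat\Gamma(x)\right|^2 .
\]
This is (\ref{distance}), and the proof is complete. $\Box$

\begin{remark}
Identity (\ref{det}) has a geometric meaning. For real
$\lambda\ne\Lambda_0$ the map
\[
x\mapsto\frac{2}{\lambda-\Lambda_0}
\left(\one-\Omega^{-1}(x)\,\Phi(x,\lambda)\right)
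\]
is a curve of unit speed on a sphere of radius $2/|\lambda-\Lambda_0|$
in the space of quaternions. (This is a rescaling of the Sym-type
formula for curves in $S^3$, see \cite[Lemma~2.1]{KK}.) It runs from
$0$ to $D(\lambda)$, and (\ref{det}) says that the chord joining its
ends has length $2|w-\varepsilon|/|\lambda-\Lambda_0|$. As the radius
tends to infinity, the curve tends to $\hat\Gamma-\hat\Gamma(0)$ and
the length of the chord tends to $2|dw/d\lambda|$.
\end{remark}

\end{document}
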